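\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate,titlesec,hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.\ }{0pt}{}
\renewcommand{\thesubsection}{(\thesection\alph{subsection})}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\indent\thesubsection\ }{0pt}{}

\newtheoremstyle{upright}{4pt}{4pt}{\normalfont}{}{\scshape}{.}{.5em}{}
\swapnumbers
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
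\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\sB}{\mathscr B}
\newcommand{\sP}{\mathscr P}
\newcommand{\tB}{\widetilde B}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Cone}{Cone}

\title{Convolution Algebras of Oriented Matroid Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kowalenko and Mautner extended the hypertoric convolution algebras from hyperplane arrangements to generic oriented matroid programs. They proved that these algebras are Koszul when the program is Euclidean, and left the non-Euclidean case open. In this article, we show that they are always Koszul. We also prove that their derived categories depend only on the underlying oriented matroid, and that for uniform oriented matroids they depend only on the rank $d$ and the number $n$ of elements. It follows that every uniform program, realizable or not, determines a generator of the partially wrapped Fukaya category of the complement of $n$ generic hyperplanes in $\mathbb C^d$. The proofs rest on the homological multigrading that Lee, Li, Liu and Mak used to compute this Fukaya category.
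\end{abstract}

\section{Introduction}

\subsection{Main Results.}
Hypertoric category $\mathcal O$ is the most explicit instance of symplectic duality, and it serves as a test case in both representation theory and mirror symmetry \cite{BLPW10,BLPW12,LLM,LLLM}. The algebra which governs it is built from the faces of a real hyperplane arrangement. Kowalenko and Mautner \cite{KM} observed that the construction still makes sense when the hyperplanes are not straight, that is, for oriented matroids. In this paper, we prove Koszulity and derived invariance for all of the resulting algebras.

Let $\cM$ be an oriented matroid of rank $d$ on $E=\{1,\dots,n\}$. A \emph{polarization} of $\cM$ consists of a generic one-element lifting $g$ and a generic one-element extension $f$ (Definition \ref{def:pol}). These replace the translation parameter and the linear functional of a polarized hyperplane arrangement. We write $\MM=(\cM,g,f)$. Every generic oriented matroid program in the sense of \cite{KM} gives such a triple, and $\MM$ has a Gale dual $\MM^\vee=(\cM^*,f,g)$.

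The polarization singles out a set $\sP(\MM)\subset\{+,-\}^E$ of bounded and feasible sign sequences. The face rings of the corresponding chambers and of their intersections assemble into a graded algebra $\tB(\MM)$ over $S=\kk[u_1,\dots,u_n]$. Dividing by a parameter space $U\subset\kk^E$ gives a finite-dimensional algebra $B(\MM,U)$. The definitions are recalled in Section \ref{ss:algebras}.

\paragraph{Conventions.}
The field $\kk$ is arbitrary. Modules are finitely generated graded left modules unless stated otherwise, and $\RHom$ and $\Ext$ are summed over all grading shifts. We write $\thick(X)$ for the thick subcategory generated by the grading shifts of $X$. The simple module at a vertex $\alpha$ is denoted by $\kk_\alpha$.

\medskip
Our first result answers the question left open in \cite{KM}.

\begin{theorem}[Koszulity, Theorem \ref{thm:koszul}]\label{intro:koszul}
For every polarized oriented matroid $\MM$ and every parameter space $U$, the algebra $B(\MM,U)$ is Koszul, with Yoneda algebra $B(\MM^\vee,U^\perp)$. Its global dimension is at most $2(n-d)$.
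\end{theorem}

The algebra called $A$ in \cite{KM} is the algebra $B$ of the dual program, so the theorem covers it as well. Next we show that the polarization is invisible in the derived category.

\begin{theorem}[Change of polarization, Theorem \ref{thm:change}]\label{intro:change}
Let $\MM_1$ and $\MM_2$ have the same underlying oriented matroid. Then $\tB(\MM_1)$ and $\tB(\MM_2)$ are derived equivalent over $S$. Hence $B(\MM_1,U)$ and $B(\MM_2,U)$ are derived equivalent for every parameter space $U$.
\end{theorem}

In the uniform case the oriented matroid becomes invisible too.

\begin{theorem}[Uniform oriented matroids, Theorem \ref{thm:uniform}]\label{intro:uniform}
The conclusions of Theorem \ref{intro:change} hold whenever the oriented matroids underlying $\MM_1$ and $\MM_2$ are both uniform of rank $d$ on $E$.
\end{theorem}

Let $\mathbb V$ be a polarized arrangement of $n$ hyperplanes in general position in $\mathbb R^d$. Let $\mathcal W(M(\mathbb V),\xi)$ be the partially wrapped Fukaya category of its complexified complement \cite{LLLM}, with coefficients in $\kk$.

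\begin{corollary}[Corollary \ref{cor:fukaya}]\label{intro:fukaya}
For every uniform $\MM$ of rank $d$ on $E$, the category $\mathcal W(M(\mathbb V),\xi)^{\mathit{perf}}$ has a split-generating collection indexed by $\sP(\MM)$ whose $A_\infty$-algebra of endomorphisms is quasi-isomorphic to $\tB(\MM)$.
\end{corollary}

\subsection{Motivations.}
For hyperplane arrangements, the statements about $B$ in Theorems \ref{intro:koszul} and \ref{intro:change} are due to Braden, Licata, Proudfoot and Webster \cite{BLPW10}, and the algebra $\tB$ comes from \cite{BLPPW}. The argument for Koszulity sweeps the arrangement by the linear functional. The sweep orders the vertices, each vertex contributes a standard module, and the algebra is quasi-hereditary.

An oriented matroid program need not admit a sweep. Edmonds, Fukuda and Mandel found programs in which the objective increases along a closed cycle of edges \cite[Chapter 10]{OM}. Programs without such cycles are called \emph{Euclidean}. Kowalenko and Mautner proved that the algebras of Euclidean programs are quasi-hereditary and Koszul, and they constructed derived equivalences under Euclidean hypotheses. For general programs they proved quadratic duality and the numerical identity that Koszulity would imply. They also showed that quasi-heredity can fail, so that the method of \cite{BLPW10} is not available. To our knowledge, these have remained the strongest results on the problem.

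Crossing one wall at a time does not prove Theorem \ref{intro:change} either, because the space of extensions of an oriented matroid can be disconnected \cite{Liu}. In the same way, our proof of Theorem \ref{intro:uniform} does not assume that uniform oriented matroids are connected by mutations, which is the subject of a conjecture of Cordovil and Las Vergnas (see \cite{RS}).

A second motivation is symplectic. Lee, Li, Liu and Mak \cite{LLLM} identified $\tB(\mathbb V)$ with the Fukaya algebra of the bounded and feasible chambers in $M(\mathbb V)$, as conjectured in \cite{LLM}. The cyclic case goes back to Lekili and Polishchuk \cite{LP}. A non-realizable oriented matroid comes with no variety $M(\mathbb V)$. Corollary \ref{intro:fukaya} shows that, in the uniform case, its algebra is nevertheless found in the Fukaya category of a straight arrangement.

\subsection{Idea of the Proof.}
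Two ideas come from \cite{LLLM}. The first is the one behind their formality theorem. Morphisms between chambers are graded by $H_1(M(\mathbb V);\frac12\ZZ)$, which records the number of half-turns around each hyperplane, and each class contains at most one generator. This $\ZZ^E$-grading exists for every oriented matroid. It allows us to view a morphism as a pair $v\le w$ in the lattice $\ZZ^E$, and a factorization as a lattice point in the box $[v,w]$. Bar complexes then become simplicial chain complexes of sets of lattice points.

Consider for example two points on a line. The feasible sign sequences are $--$, $+-$ and $++$. To pass to the feasible ones we must kill the sequence $-+$, which is a single parity class in $\ZZ^2$. The points of this class inside a rectangle form a product of two chains, which is empty or contractible. So killing it creates no higher homology.

We prove the same contractibility for every \emph{ample} set of sign sequences. The feasible, the bounded, and the feasible unbounded sequences of a polarized oriented matroid all form ample sets. No ordering of the vertices is involved. Theorems \ref{intro:koszul} and \ref{intro:change} are then reduced to asking which subcubes meet which ample sets.

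The second idea is to cut the category along a level set of the polarization. In \cite{LLLM} there is one cut between any two consecutive vertices. We cut only once, along $f=0$, which is possible for every program. Moving one of the two pieces through infinity exchanges the roles of $f$ and $g$ and changes the underlying oriented matroid. These exchanges connect all uniform oriented matroids, which gives Theorem \ref{intro:uniform}.

\subsection{Outline.}
Section \ref{sec:recall} collects the background and the combinatorial input. Section \ref{sec:grading} contains the contractibility statement and its first consequences. We prove Theorem \ref{intro:koszul} in Section \ref{sec:koszul} and Theorem \ref{intro:change} in Section \ref{sec:change}. Section \ref{sec:cut} treats the cut and the application to Fukaya categories.

\section{Recollection of Oriented Matroids}\label{sec:recall}

\subsection{Ample Sets.}
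Let $\Sigma=\{+,-\}^E$, and write $C^c=\Sigma\setminus C$. A \emph{subcube} with \emph{directions} $I\subset E$ is obtained by fixing the signs outside $I$. We write $\langle\alpha,\beta\rangle$ for the smallest subcube containing $\alpha$ and $\beta$. Its set of directions is denoted by $D_{\alpha\beta}$, and $d_{\alpha\beta}=|D_{\alpha\beta}|$.

A set $C\subset\Sigma$ \emph{shatters} $I$ if it projects onto $\{+,-\}^I$. It is \emph{ample}, or lopsided, if it contains a subcube with directions $I$ for every $I$ that it shatters.

\begin{proposition}[\cite{Law,BCDK}]\label{prop:ample}
The complement of an ample set, its intersection with a subcube, and its image under a coordinate projection are ample. An ample set spans a connected subgraph of the cube.
\end{proposition}

\subsection{Polarized Oriented Matroids.}
We follow \cite{OM}. For sign vectors, $X\le Y$ means that $X_i\in\{0,Y_i\}$ for all $i$. The zero set of $X$ is $z(X)$. Covectors are closed under negation and under composition $X\circ Y$. They satisfy \emph{elimination}: if $X_i=-Y_i\ne0$, there is a covector which vanishes at $i$ and agrees with $X\circ Y$ wherever $X$ and $Y$ are not opposite. Every sign vector on an independent set is the restriction of a covector.

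\begin{definition}\label{def:pol}
A \emph{lifting} of $\cM$ is an oriented matroid $\cN$ on $E\sqcup\{g\}$ such that $g$ is not a loop and $\cN/g=\cM$. A covector $X$ of $\cN$ is \emph{feasible} if $X_g=+$. The \emph{feasible set} of the lifting is
\[
\sF=\{\alpha\in\Sigma\mid X|_E\le\alpha\text{ for some feasible covector }X\}.
\]
The lifting is \emph{generic} if $z(X)$ is independent in $\cM$ for all feasible $X$.

A \emph{generic extension} of $\cM$ is an oriented matroid $\cN'$ on $E\sqcup\{f\}$ whose dual is a generic lifting of $\cM^*$. The feasible set of this dual is the \emph{bounded set} $\sB$.

A \emph{polarized oriented matroid} $\MM=(\cM,g,f)$ is $\cM$ together with a generic lifting and a generic extension. We put $\sP(\MM)=\sF\cap\sB$. The dual $\MM^\vee=(\cM^*,f,g)$ exchanges $\sF$ and $\sB$.
\end{definition}

A generic program $(\widetilde\cM,g,f)$ gives $\cN=\widetilde\cM\setminus f$ and $\cN'=\widetilde\cM/g$. The Farkas lemma for oriented matroids \cite[Section 3.4]{OM} recovers the usual meaning of boundedness:
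\begin{equation}\label{eq:farkas}
\alpha\notin\sB\iff Y|_E\le\alpha\text{ for some covector $Y$ of $\cN'$ with }Y_f=+.
\end{equation}
Note that such a $Y|_E$ is a covector of $\cM$, so $(Y|_E,0)$ is a covector of $\cN$. By genericity, the zeros of a feasible covector may be replaced by arbitrary signs.

\begin{lemma}\label{lem:comb}
The following statements hold, as do those obtained by exchanging $\sF$ and $\sB$.
\begin{enumerate}[(i)]
\item The set $\sF$ is ample. It contains the subcube through $\alpha$ with directions $I$ if and only if some feasible covector $X$ has $X|_E\le\alpha$ and $X|_I=0$.
\item The set $\sF\setminus\sB$ is ample. A subcube which meets both $\sF$ and $\sB^c$ meets $\sF\setminus\sB$.
\item Let $\sF_1,\sF_2$ be the feasible sets of two generic liftings of $\cM$. If $\alpha,\beta\in\sF_1$, then $\langle\alpha,-\beta\rangle$ meets $\sF_2$.
\end{enumerate}
\end{lemma}

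\begin{proof}
Suppose that for each $s\in\{+,-\}^I$ we have a covector $X^s$ with $X^s_g=+$ and $X^s|_I\le s$. Fix $i\in I$ and pair the sequences $s$ which differ only at $i$. From each pair, keep a covector which vanishes at $i$ if there is one, and otherwise eliminate $i$ between the two. This gives a family of the same kind for $I\setminus i$, all of whose members vanish at $i$. Continuing, we reach a covector $X$ with $X_g=+$ and $X|_I=0$. Any inequality $X^s_j\le\alpha_j$ which holds for all $s$ is inherited by $X$. This proves (i). Genericity was not used.

Suppose that $\sF\setminus\sB$ shatters $I$. The same argument and \eqref{eq:farkas} give a feasible $X$ and a covector $Y$ of $\cN'$ with $Y_f=+$, both vanishing on $I$. The covector $X'=(Y|_E,0)\circ X$ is feasible and vanishes on $I$. Every $\alpha\ge X'|_E$ lies in $\sF\setminus\sB$, so this set is ample.

Now let a subcube $Q$ meet both $\sF$ and $\sB^c$, as witnessed by $X$ and $Y$. Form $X'$ in the same way. It is compatible with the fixed signs of $Q$, so some $\alpha\in Q$ satisfies $\alpha\ge X'|_E$. This proves (ii).

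For (iii), both $(\alpha,+)$ and $(-\beta,-)$ are covectors of the first lifting. Eliminating $g$ gives a covector $Y$ of $\cM$ which agrees with $\alpha$ on $D_{\alpha\beta}$. Composing $(Y,0)$ with any feasible covector of the second lifting, we find an element of $\sF_2$ which agrees with $\alpha$ on $D_{\alpha\beta}$. This element lies in $\langle\alpha,-\beta\rangle$.
\end{proof}

\subsection{The Convolution Algebras.}\label{ss:algebras}
Let $u_I=\prod_{i\in I}u_i$. For $\alpha,\beta\in\sF$, let $\widetilde R_{\alpha\beta}$ be the quotient of $S$ by those $u_I$ for which no feasible covector $X$ satisfies $X|_E\le\alpha$, $X|_E\le\beta$ and $X|_I=0$. Write $p_{\alpha\beta}$ for its generator. Then
\begin{equation}\label{eq:product}
\tB(\MM)=\bigoplus_{\alpha,\beta\in\sP(\MM)}\widetilde R_{\alpha\beta},\qquad
p_{\alpha\beta}\,p_{\beta\gamma}=u_{D_{\alpha\beta}\cap D_{\beta\gamma}}\,p_{\alpha\gamma},
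\end{equation}
is an $S$-algebra, graded by $|p_{\alpha\beta}|=d_{\alpha\beta}$ and $|u_i|=2$. For a polarized hyperplane arrangement it is the algebra $\tB(\mathbb V)$ of \cite{BLPPW,LLLM}.

Identify $\kk^E$ with the span of the $u_i$. A subspace $U\subset\kk^E$ is a \emph{parameter space} for $\cM$ if it projects isomorphically to $\kk^b$ for every basis $b$ of $\cM$. In that case $U^\perp$ is a parameter space for $\cM^*$. Following \cite{KM}, we put
\[
B(\MM,U)=\tB(\MM)\otimes_{\Sym U}\kk .
\]
The next lemma is essentially in \cite{KM}. We include the proof because we also need it for unbounded chambers.

\begin{lemma}\label{lem:free}
For $\alpha,\beta\in\sF$, the ring $\widetilde R_{\alpha\beta}$ is a finitely generated free module over $\Sym U$, with generators of degree at most $2d$.
\end{lemma}

\begin{proof}
Let $K_\alpha$ be the simplicial complex formed by the directions of the subcubes of $\sF$ through $\alpha$. By Lemma \ref{lem:comb}(i) and genericity, $X\mapsto z(X)$ is an order-reversing bijection from the feasible covectors $X\le(\alpha,+)$ to $K_\alpha$. Each of these lies above a feasible cocircuit, so the facets of $K_\alpha$ are bases of $\cM$.

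The nonzero covectors of $\cN$ are the cells of a regular decomposition of the $d$-sphere \cite[Section 4.3]{OM}, in which a feasible $X$ has dimension $d-|z(X)|$. The link of $z(X)$ in $K_\alpha$ is the order complex of the feasible proper faces of $X$, up to subdivision. It is therefore homotopy equivalent to the boundary sphere of $X$ with the faces on which $g$ vanishes removed. These faces are closed under composition, so their union is empty or a single closed cell. By Alexander duality, the link has reduced homology only in degree $d-|z(X)|-1$, which is its dimension. So $K_\alpha$ is Cohen--Macaulay by Reisner's criterion.

The ring $\widetilde R_{\alpha\beta}$ is zero or the face ring of the closed star of $D_{\alpha\beta}$ in $K_\alpha$. The star is Cohen--Macaulay and its facets are bases. Hence a basis of $U$ is a linear system of parameters, and $\widetilde R_{\alpha\beta}$ is free over $\Sym U$ \cite[Chapters II and III]{St}. The $h$-polynomial of the star has degree at most $d-d_{\alpha\beta}$, which gives the bound.
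\end{proof}

\subsection{Stratifying Ideals and Base Change.}\label{ss:strat}
Let $e$ be an idempotent of an algebra $R$. The ideal $ReR$ is \emph{stratifying} if the map $Re\Lo_{eRe}eR\to ReR$ is a quasi-isomorphism. This holds if and only if $D(R/ReR)\to D(R)$ is fully faithful \cite{GL,CPS}.

Suppose that $R$ is free over a central graded polynomial subalgebra $Z$. A projective resolution of $Re$ over $eRe$ then remains a resolution after applying $-\otimes_Z\kk$. So the formation of $Re\Lo_{eRe}eR$ commutes with $-\Lo_Z\kk$. In particular, if $ReR$ is stratifying and $R/ReR$ is also free over $Z$, then $e$ generates a stratifying ideal of $R\otimes_Z\kk$.

We call two graded $S$-algebras \emph{derived equivalent over $S$} if their bounded derived categories of graded modules are related by an $S$-linear equivalence commuting with the grading shift. The second algebra then has a graded tilting complex whose endomorphism $S$-algebra is the first. If both are free over $\Sym U$, reducing this complex modulo $U$ gives a derived equivalence of their reductions \cite[Theorem 2.1]{Ri}. By Lemma \ref{lem:free}, it is thus enough to prove Theorems \ref{intro:change} and \ref{intro:uniform} for $\tB$.

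\section{The Multigrading}\label{sec:grading}

\subsection{The Algebra of the Cube.}
Let $\Lambda=\bigoplus_{\alpha,\beta\in\Sigma}S\,p_{\alpha\beta}$, with the product and grading of \eqref{eq:product}. It is the tensor product of $n$ copies of the path algebra of an oriented $2$-cycle. Hence it is Koszul of global dimension $n$. It has an anti-involution $p_{\alpha\beta}\mapsto p_{\beta\alpha}$ and an involution $\sigma\colon p_{\alpha\beta}\mapsto p_{-\alpha,-\beta}$, both $S$-linear. For $C\subset\Sigma$ put $e_C=\sum_{\alpha\in C}e_\alpha$, where $e_\alpha=p_{\alpha\alpha}$, and
\[
\Lambda^C=e_C\Lambda e_C,\qquad J_C=\Lambda e_C\Lambda,\qquad\Lambda_C=\Lambda/J_{C^c}.
\]

Let $\epsilon_i$ be the standard basis of $\ZZ^E$. As in \cite[Section 5]{LLLM}, give $u_i$ the multidegree $2\epsilon_i$ and $p_{\alpha\beta}$ the multidegree $\sum_{i\in D_{\alpha\beta}}\epsilon_i$. Identify $\Sigma$ with $(\ZZ/2)^E$, and write $\bar v\in\Sigma$ for the class of $v\in\ZZ^E$. For $v\le w$ there is exactly one monomial $m_{vw}\in e_{\bar v}\Lambda e_{\bar w}$ of multidegree $w-v$, and
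\[
m_{vx}\,m_{xw}=m_{vw}\qquad(v\le x\le w).
\]
The classes of the points of the box $[v,w]$ form a subcube containing $\langle\bar v,\bar w\rangle$. We call it the \emph{subcube of $m_{vw}$}. Thus
\begin{equation}\label{eq:ideal}
J_C\text{ is spanned by the monomials whose subcubes meet }C.
\end{equation}
Together with Lemma \ref{lem:comb}(i), this gives
\begin{equation}\label{eq:Btilde}
e_\alpha\Lambda_\sF e_\beta=\widetilde R_{\alpha\beta},\qquad\tB(\MM)=e_\sB\Lambda_\sF e_\sB .
\end{equation}

\subsection{Lattice Points in a Box.}
The following lemma is our substitute for the sweep.

\begin{lemma}\label{lem:box}
Let $C$ be ample and let $v\le w$ in $\ZZ^E$. The poset $P=\{x\in[v,w]\mid\bar x\in C\}$ is empty or has contractible order complex.
\end{lemma}

\begin{proof}
We use induction on the number of points of the box, for all $E$ and $C$ at once. Call $i$ \emph{active} if $v_i<w_i$. We may assume that some $i$ is active. We may also assume that $v,w\notin P$, since otherwise $P$ has a least or a greatest element.

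Suppose first that $w-\epsilon_i\notin P$ for some active $i$. Let $x\mapsto x'$ forget the $i$-th coordinate. Both parities occur in that coordinate, so the image $P'$ of $P$ is the poset defined in $[v',w']$ by the projection of $C$. This projection is ample, so $P'$ is empty or contractible by induction. Our assumption gives $w'\notin P'$. Hence, for $y\in P'$, the fiber $\{x\in P\mid x'\le y\}$ is the poset defined by $C$ in a strictly smaller box. It is non-empty, so it is contractible. By Quillen's fiber lemma \cite[Proposition 1.6]{Qu}, $P\to P'$ is a homotopy equivalence.

Suppose now that $w-\epsilon_i\in P$ for all active $i$. Let $Q$ be the subcube of $m_{vw}$. Then $\bar w$ is an isolated vertex of $Q\setminus C$, which is connected by Proposition \ref{prop:ample}. So $Q\setminus C=\{\bar w\}$, and $\bar v=\bar w$. Thus $P$ consists of the $x\in[v,w]$ for which some $x_j-v_j$ is odd. Put $c=v+\sum_{i\text{ active}}\epsilon_i\in P$. The coordinatewise maximum $x\vee c$ has the same $j$-th coordinate as $x$, so it lies in $P$. The inequalities $x\le x\vee c\ge c$ contract $P$.
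\end{proof}

\begin{theorem}\label{thm:strat}
If $C$ is ample, then $J_C$ is a stratifying ideal of $\Lambda$.
\end{theorem}

\begin{proof}
Compute $\Lambda e_C\Lo_{\Lambda^C}e_C\Lambda$ by the reduced bar complex relative to the idempotents $e_\alpha$. Its part of multidegree $w-v$ from $\bar v$ to $\bar w$ has the basis
\[
m_{vx_0}\otimes m_{x_0x_1}\otimes\dots\otimes m_{x_rw},\qquad v\le x_0<\dots<x_r\le w,\quad\bar x_j\in C.
\]
The differential is the alternating sum of the deletions of the $x_j$. This is the simplicial chain complex of the poset $P$ of Lemma \ref{lem:box}. Its homology is zero if $P$ is empty, and is $\kk$ in degree zero otherwise. By \eqref{eq:ideal}, it maps isomorphically to the corresponding part of $J_C$.
\end{proof}

\subsection{Subcategories.}
Let $\cD=D^b(\Lambda)$, an $S$-linear dg category. For ample sets $D\subset C$, define
\[
\cC(C,D)=\thick(\Lambda_Ce_\alpha\mid\alpha\in C\setminus D)\subset\cD .
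\]

\begin{corollary}\label{cor:pair}
Put $R=\Lambda_C$ and $e=e_{C\setminus D}$.
\begin{enumerate}[(i)]
\item $R$ has finite global dimension, and $D^b(R)$ is equivalent to the full subcategory $\cD_C\subset\cD$ of those $X$ with $e_\gamma X\simeq0$ for all $\gamma\notin C$.
\item $eRe$ has finite global dimension, and $X\mapsto eX$ is an equivalence $\cC(C,D)\simeq D^b(eRe)$.
\item The kernel $ReR$ of $\Lambda_C\to\Lambda_D$ lies in $\cC(C,D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $C^c$ is ample, Theorem \ref{thm:strat} shows that $D^b(R)\to\cD$ is fully faithful. Its image is $\cD_C$. In particular, the Ext groups of the simple $R$-modules are bounded, which gives (i).

The same applies to $\Lambda_D=R/ReR$, so $ReR$ is a stratifying ideal of $R$. Therefore
\[
\kk_\alpha\Lo_{eRe}\kk_\beta\simeq\kk_\alpha\Lo_RReR\Lo_R\kk_\beta\qquad(\alpha,\beta\in C\setminus D)
\]
is bounded, and $eRe$ has finite global dimension. This gives (ii). Finally, $eR$ is finite over $S$, so it is perfect over $eRe$. Hence $ReR\simeq Re\Lo_{eRe}eR$ lies in $\thick(Re)$.
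\end{proof}

We abbreviate
\[
\cE_C=\cC(\Sigma,C^c)=\thick(\Lambda e_C),\qquad\cC(\MM)=\cC(\sF,\sF\setminus\sB).
\]
By \eqref{eq:Btilde}, we have $\cC(\MM)\simeq D^b(\tB(\MM))$. For ample $C$, the functor $J_C\Lo_\Lambda-$ is right adjoint to the inclusion of $\cE_C$, and $\Lambda_C\Lo_\Lambda-$ is left adjoint to the inclusion of $\cD_C$.

Write $(-)^*=\RHom_S(-,S)$. The involution $\sigma$ acts on $\cD$ as a Serre functor relative to $S$.

\begin{lemma}\label{lem:serre}
For $X,Y\in\cD$ there is a natural isomorphism $\RHom(X,\sigma Y)\simeq\RHom(Y,X)^*$, up to a fixed grading shift. In particular, $\RHom(X,\Lambda e_\gamma)\simeq(e_{-\gamma}X)^*$.
\end{lemma}

\begin{proof}
Let $\mathrm{tr}\colon\Lambda\to S$ send each $p_{\alpha,-\alpha}$ to $1$ and the other $p_{\alpha\beta}$ to $0$. Since $p_{\alpha\gamma}\,p_{\gamma,-\alpha}=p_{\alpha,-\alpha}$, the pairing $\mathrm{tr}(ab)$ is perfect and $\mathrm{tr}(ab)=\mathrm{tr}(\sigma(b)a)$. So the bimodule $\Hom_S(\Lambda,S)$ is $\Lambda$ twisted by $\sigma$. This gives the formula for projective $Y$, and hence for all $Y$.
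\end{proof}

\section{Koszulity}\label{sec:koszul}

\subsection{Computing Ext Groups.}
For any subspace $W\subset\kk^E$, write $\Lambda(W)=\Lambda\otimes_{\Sym W}\kk$.

\begin{lemma}\label{lem:cube}
$\Lambda(W)$ is Koszul, with quadratic dual $\Lambda(W^\perp)$.
\end{lemma}

\begin{proof}
Let $R$ be Koszul, let $z\in R$ be a central nonzerodivisor of degree two, and put $\bar R=R/zR$. For simple modules there is an exact sequence $\Ext^{i-2}_{\bar R}\to\Ext^i_{\bar R}\to\Ext^i_R$, in which the first map raises the internal degree by two. By induction on $i$, the algebra $\bar R$ is Koszul. Apply this repeatedly to a basis of $W$.

The algebra $\Lambda(W)$ is generated by the oriented edges of the cube. Its relations say that squares commute and that $\sum_iw_i\ell_i=0$ at each vertex for $w\in W$. Here $\ell_i$ is the loop of length two in direction $i$. In the quadratic dual, squares anticommute and $W$ is replaced by $W^\perp$. Multiplying the edge in direction $i$ at $\alpha$ by $\prod_{j<i}\alpha_j$ makes the squares commute and leaves the loops unchanged.
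\end{proof}

\begin{proposition}\label{prop:ext}
Let $C$ be ample, let $R=e_C\Lambda(W)e_C$, and let $\alpha,\beta\in C$. In each internal degree $m$,
\[
\Ext^{m-j}_R(\kk_\alpha,\kk_\beta)_m\cong\Tor_j^{\Sym W^\perp}(e_\alpha\Lambda_Ce_\beta,\kk)_m .
\]
If the groups $\Tor_j$ vanish for all $j>0$ and all $\alpha,\beta$, this identifies the Yoneda algebra of $R$ with $\Lambda_C\otimes_{\Sym W^\perp}\kk$.
\end{proposition}

\begin{proof}
We use the description of a derived quotient by deleting vertices from a quasi-free resolution (compare \cite{KY}). Let $T$ be the graded dual of the reduced bar complex of $\Lambda(W)$. It is a dg path algebra with vertex set $\Sigma$, finite-dimensional in each internal degree. By Lemma \ref{lem:cube}, there is a quasi-isomorphism $T\to N=\Lambda(W^\perp)$, where the cohomological degree on $N$ equals the internal degree.

Put $e=e_{C^c}$. The dual bar complex of $R$ is spanned by the paths which avoid $C^c$, so it is $T/TeT$. A path which meets $C^c$ factors uniquely at its first visit. Hence $Te$ is free over $eTe$ as a graded module, and $Te\otimes_{eTe}eT\cong TeT$. Filtering by the internal degree of the free generators shows that $Te$ is semi-free. Therefore
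\[
T/TeT\simeq\Cone\big(Ne\Lo_{eNe}eN\to N\big).
\]
By Section \ref{ss:strat} and Theorem \ref{thm:strat}, applied to $C^c$, this cone is $\Lambda_C\Lo_{\Sym W^\perp}\kk$. This gives the formula. If the higher Tor groups vanish, the map of dg algebras $T/TeT\to N/NeN$ is a quasi-isomorphism. The anti-involution allows us to ignore the passage to opposite algebras.
\end{proof}

For $W=\kk^E$, the left-hand side is the magnitude cohomology of the graph spanned by $C$. When $C$ is the set of chambers of a simple real arrangement, the additive statement in this case is contained in Koizumi's calculation \cite{Ko}.

\subsection{Proof of Theorem \ref{intro:koszul}.}

\begin{theorem}\label{thm:koszul}
The algebra $B(\MM,U)$ is Koszul of global dimension at most $2(n-d)$, and its Yoneda algebra is $B(\MM^\vee,U^\perp)$.
\end{theorem}

\begin{proof}
There are three steps.

\paragraph{Step 1: removing the infeasible sequences.}
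Let $I=\sB\setminus\sF$, which is ample by Lemma \ref{lem:comb}(ii). By Theorem \ref{thm:strat},
\[
e_\sB\Lambda e_I\Lo_{\Lambda^I}e_I\Lambda e_\sB\simeq e_\sB J_Ie_\sB ,
\]
so $e_I$ generates a stratifying ideal of $\Lambda^\sB$. The subcube of a monomial in $\Lambda^\sB$ meets $\sB$. By Lemma \ref{lem:comb}(ii) again, it meets $I$ if and only if it meets $\sF^c$. So \eqref{eq:ideal} and \eqref{eq:Btilde} identify the quotient by this ideal with $\tB(\MM)$.

\paragraph{Step 2: base change.}
Both $\Lambda^\sB$ and $\tB(\MM)$ are free over $\Sym U$, the latter by Lemma \ref{lem:free}. Hence $B=B(\MM,U)$ is the quotient of $R=e_\sB\Lambda(U)e_\sB$ by a stratifying ideal. It follows that
\[
\Ext_B(\kk_\alpha,\kk_\beta)=\Ext_R(\kk_\alpha,\kk_\beta)\qquad(\alpha,\beta\in\sP(\MM)),
\]
compatibly with Yoneda products.

\paragraph{Step 3: the Yoneda algebra.}
Lemma \ref{lem:free} for $\MM^\vee$ says that $\Lambda_\sB$ is free over $\Sym U^\perp$. By Proposition \ref{prop:ext}, the group $\Ext^m_R$ is concentrated in internal degree $m$. So $B$ is Koszul, with Yoneda algebra
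\[
e_\sF\Lambda_\sB e_\sF\otimes_{\Sym U^\perp}\kk=B(\MM^\vee,U^\perp).
\]
This algebra vanishes in degrees above $2(n-d)$ by Lemma \ref{lem:free}.
\end{proof}

\section{Changing the Polarization}\label{sec:change}

The functors in this section extend the twisting and shuffling functors of \cite{BLPW10}. We construct them between subcategories of $\cD$.

\subsection{Two Projections.}
For a polarized oriented matroid $\MM$, put
\[
\mathsf q=\Lambda_\sF\Lo_\Lambda-,\qquad\mathsf j=J_\sB\Lo_\Lambda- .
\]

\begin{lemma}\label{lem:commute}
We have $\mathsf q(\cE_\sB)\subset\cE_\sB$, $\mathsf j(\cD_\sF)\subset\cD_\sF$ and $\cC(\MM)=\cE_\sB\cap\cD_\sF$.
\end{lemma}

\begin{proof}
Let $I=\sB\setminus\sF$. By Lemma \ref{lem:comb}(ii) and \eqref{eq:ideal},
\[
J_{\sF^c}\,e_\alpha=J_Ie_\alpha\quad(\alpha\in\sB),\qquad e_\gamma J_\sB=e_\gamma J_I\quad(\gamma\notin\sF).
\]
By Corollary \ref{cor:pair}(iii), the first module lies in $\cE_I\subset\cE_\sB$. So $\mathsf q(\Lambda e_\alpha)=\Lambda e_\alpha/J_{\sF^c}e_\alpha$ lies in $\cE_\sB$. Likewise the second module lies in $\thick(e_I\Lambda)$. Hence $e_\gamma\mathsf jX\simeq0$ whenever $e_IX\simeq0$, and in particular for $X\in\cD_\sF$.

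The generators of $\cC(\MM)$ are the objects $\mathsf q(\Lambda e_\alpha)$ with $\alpha\in\sB$, so they lie in $\cE_\sB\cap\cD_\sF$. Conversely, an object $X$ of this intersection satisfies $X\simeq\mathsf qX\in\mathsf q(\cE_\sB)\subset\cC(\MM)$.
\end{proof}

\begin{proposition}\label{prop:ff}
For any two polarizations of $\cM$, the functors
\[
\mathsf j_2\colon\cE_{\sB_1}\to\cE_{\sB_2},\qquad\mathsf q_2\colon\cD_{\sF_1}\to\cD_{\sF_2}
\]
are fully faithful.
\end{proposition}

\begin{proof}
Let $\alpha,\beta\in\sB_1$. By adjunction, the map induced by $\mathsf j_2$ is
\[
\RHom(\Lambda e_\alpha,\Lambda e_\beta)\to\RHom(J_{\sB_2}e_\alpha,\Lambda e_\beta).
\]
Its fiber is $\RHom(\Lambda_{\sB_2^c}e_\alpha,\Lambda e_\beta)\simeq(e_{-\beta}\Lambda_{\sB_2^c}e_\alpha)^*$, by Lemma \ref{lem:serre}. The subcube $\langle\alpha,-\beta\rangle$ meets $\sB_2$ by Lemma \ref{lem:comb}(iii), so the fiber vanishes.

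Now let $X,Y\in\cD_{\sF_1}$ and put $C=\sF_2^c$. The map induced by $\mathsf q_2$ is $\RHom(X,Y)\to\RHom(X,\mathsf q_2Y)$. By Theorem \ref{thm:strat}, its fiber is
\begin{equation}\label{eq:fiber}
\RHom(X,J_C\Lo_\Lambda Y)\simeq\RHom(X,\Lambda e_C)\Lo_{\Lambda^C}e_CY .
\end{equation}
By Lemma \ref{lem:serre}, the simple subquotients of the cohomology of the first factor are shifts of $\kk_{-\alpha}$ with $\alpha\in\sF_1$. Those of the second factor are shifts of $\kk_\beta$ with $\beta\in\sF_1$.

For such $\alpha$ and $\beta$, the subcube $\langle-\alpha,\beta\rangle$ meets $\sF_2$, so $e_{-\alpha}\Lambda_Ce_\beta=0$. Proposition \ref{prop:ext} with $W=0$, and the duality between Tor and Ext, give $\kk_{-\alpha}\Lo_{\Lambda^C}\kk_\beta\simeq0$. Filter the cohomology modules of both factors by internal degree. Only finitely many subquotients contribute to any given internal degree of \eqref{eq:fiber}, so \eqref{eq:fiber} vanishes.
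\end{proof}

\subsection{Proof of Theorem \ref{intro:change}.}

\begin{theorem}\label{thm:change}
If $\MM_1$ and $\MM_2$ have the same underlying oriented matroid, there is an $S$-linear graded equivalence $\cC(\MM_1)\simeq\cC(\MM_2)$.
\end{theorem}

\begin{proof}
The lifting and the extension are independent choices, so we may assume that $\MM_1$ and $\MM_2$ share one of them. Let $\Psi=\mathsf j_2$ if they share the lifting, and $\Psi=\mathsf q_2$ otherwise. By Lemma \ref{lem:commute} and Proposition \ref{prop:ff}, $\Psi$ is a fully faithful $S$-linear functor $\cC(\MM_1)\to\cC(\MM_2)$.

For essential surjectivity we use the two-sided criterion for tilting that goes back to Miyashita \cite{Mi}. Put $R_i=\tB(\MM_i)$, and identify $\cC(\MM_i)$ with $D^b(R_i)$ by $X\mapsto e_{\sB_i}X$. In both cases, $\Psi$ sends $R_1$ to the complex of $(R_2,R_1)$-bimodules
\[
T=e_{\sB_2}\big(\Lambda_{\sF_2}\Lo_\Lambda\Lambda_{\sF_1}\big)e_{\sB_1}.
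\]
It is perfect on each side by Corollary \ref{cor:pair}(ii). Full faithfulness says that $R_1^{\mathrm{op}}\to\RHom_{R_2}(T,T)$ is a quasi-isomorphism.

The anti-involution of $\Lambda$ turns $T$ into the complex attached to the pair $(\MM_2,\MM_1)$. So $R_2\to\RHom_{R_1^{\mathrm{op}}}(T,T)$ is a quasi-isomorphism too. As a right $R_1$-module, $T$ lies in $\thick(R_1)$. Applying $\RHom_{R_1^{\mathrm{op}}}(-,T)$ shows that, as a left $R_2$-module, $R_2$ lies in $\thick(T)$. Hence $\Psi$ is essentially surjective.
\end{proof}

\section{Cutting and Fukaya Categories}\label{sec:cut}

\subsection{Cutting along a Level Set.}
Let $\cK$ be a uniform oriented matroid of rank $d+1$ on $E\sqcup\{x,y\}$. It defines two polarized oriented matroids.
\begin{enumerate}[(i)]
\item $\MM_1$ has underlying oriented matroid $\cK/y\setminus x$, with lifting $\cK\setminus x$ and extension $\cK/y$. Thus $(g,f)=(y,x)$.
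\item $\MM_2$ has underlying oriented matroid $\cK/x\setminus y$. It is defined in the same way with $(g,f)=(-x,y)$, where $-x$ is $x$ reoriented.
\end{enumerate}
All of these liftings and extensions are generic because $\cK$ is uniform. Writing covectors of $\cK$ as $(X|_E,X_x,X_y)$, put
\[
G=\{\alpha\in\Sigma\mid(\alpha,+,+)\text{ is a covector}\},\qquad
G'=\{\alpha\in\Sigma\mid(\alpha,-,+)\text{ is a covector}\}.
\]
These are the two halves of the feasible set of $\cK$, regarded as a lifting of $\cK/y$. So they are ample, and so are the sets $G\cap-G'$ and $G'\cap G$, as the next proof shows. Define
\[
\cX=\cC(G,G\cap-G'),\qquad\cY=\cC(G',G'\cap G).
\]

\begin{proposition}\label{prop:cut}
The category $\cC(\MM_1)$ is generated by $\cX$ and $\cY$, and $\RHom(\cY,\cX)=0$. The category $\cC(\MM_2)$ is generated by $\cY$ and $\sigma\cX$, and $\RHom(\sigma\cX,\cY)=0$.
\end{proposition}

\begin{proof}
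By uniformity, the zeros of a nonzero covector of $\cK$ may be replaced by arbitrary signs. Hence $\sF_1=G\cup G'$. By Lemma \ref{lem:comb}(i), each subcube of $\sF_1$ lies in $G$ or in $G'$, according to the sign at $x$ of a covector defining it.

By \eqref{eq:farkas} and elimination, $\alpha\notin\sB_1$ if and only if both $(\alpha,+,+)$ and $(\alpha,+,-)$ are covectors. So $\sB_1^c=G\cap-G'$, which is therefore ample. We obtain
\[
\sP(\MM_1)=(G'\setminus G)\sqcup(G\setminus-G').
\]

For $\beta\in G'\setminus G$, every subcube of $\sF_1$ through $\beta$ lies in $G'$. So $\Lambda_{\sF_1}e_\beta=\Lambda_{G'}e_\beta$. These modules generate $\cY$, which therefore equals $\cC(\sF_1,G)$. For $\alpha\in G\setminus-G'$, the kernel of $\Lambda_{\sF_1}e_\alpha\to\Lambda_Ge_\alpha$ lies in $\cY$ by Corollary \ref{cor:pair}(iii). The modules $\Lambda_Ge_\alpha$ generate $\cX$, so $\cC(\MM_1)$ is generated by $\cX$ and $\cY$. For $X\in\cX$ we have $\RHom(\Lambda_{\sF_1}e_\beta,X)\simeq e_\beta X\simeq0$.

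Passing from $\MM_1$ to $\MM_2$ replaces $(G,G')$ by $(G',-G)$. It therefore replaces $(\cX,\cY)$ by $(\cY,\sigma\cX)$, which gives the second assertion.
\end{proof}

\subsection{Exchanging the Lifting and the Objective.}
The equivalence below is a version of Ladkani's reflection of triangular algebras \cite{Lad}. The functor is modelled on the twist along an exceptional cycle \cite{BPP}.

\begin{theorem}\label{thm:swap}
There is an $S$-linear graded equivalence $\cC(\MM_2)\simeq\cC(\MM_1)$.
\end{theorem}

\begin{proof}
We construct the functor, and then check that it is fully faithful and essentially surjective.

\paragraph{Step 1: the functor.}
Put $e=e_{G\setminus-G'}$, $P=\Lambda_Ge$ and $A=e\Lambda_Ge$. By Corollary \ref{cor:pair}, $A$ has finite global dimension, and $\RHom(P,-)$ identifies $\cX$ with $D^b(A)$. So the inclusion of $\cX$ in $\cD$ has the right adjoint $\pi=P\Lo_A\RHom(P,-)$. In the same way, the inclusion of $\sigma\cX$ has a right adjoint $\pi'$. Both are $S$-linear dg functors. Using the two counits, define
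\[
\Phi(Z)=\Cone(\pi Z\oplus\pi'Z\to Z).
\]
There are natural transformations $\mathrm{id}\to\Phi\to\pi[1]$.

For $Z\in\sigma\cX$, the map $\Phi Z\to\pi Z[1]$ is an isomorphism. For $Y\in\cY$ we have $\pi'Y=0$ by Proposition \ref{prop:cut}. So there is an exact triangle
\begin{equation}\label{eq:triangle}
\pi Y\to Y\to\Phi Y\to\pi Y[1],
\end{equation}
and $\RHom(\cX,\Phi Y)=0$. In particular, $\Phi$ maps $\cC(\MM_2)$ to $\cC(\MM_1)$.

\paragraph{Step 2: full faithfulness.}
It is enough to treat pairs of objects taken from $\cY$ and $\sigma\cX$.

Let $Y,Y'\in\cY$. Since $\RHom(\cX,\Phi Y)=0$ and $\RHom(Y',\cX)=0$, the triangle \eqref{eq:triangle} gives
\[
\RHom(\Phi Y',\Phi Y)\simeq\RHom(Y',\Phi Y)\simeq\RHom(Y',Y).
\]
By naturality, this is inverse to the map induced by $\Phi$. For $Z\in\sigma\cX$, both $\RHom(Z,Y)$ and $\RHom(\Phi Z,\Phi Y)$ vanish.

It remains to treat morphisms from $V$ to $\sigma X$, where $X\in\cX$ and $V$ lies in $\cY$ or in $\sigma\cX$. The map induced by $\Phi$ is the composite
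\[
\RHom(V,\sigma X)\to\RHom(\pi V,\pi\sigma X)\to\RHom(\Phi V,\pi\sigma X[1]).
\]
The middle term is $\RHom(\pi V,\sigma X)$. By Lemma \ref{lem:serre}, the first arrow is then dual to the isomorphism $\RHom(X,\pi V)\to\RHom(X,V)$. The second arrow is an isomorphism for $V\in\sigma\cX$, because $\Phi V\simeq\pi V[1]$. It is an isomorphism for $V\in\cY$ by \eqref{eq:triangle}, because $\RHom(\cY,\cX)=0$.

\paragraph{Step 3: essential surjectivity.}
The image of $\Phi$ is thick, since $\cC(\MM_2)$ is idempotent complete. It contains $\pi\sigma P$, which corresponds to the complex $\RHom(P,\sigma P)\simeq A^*$ in $D^b(A)$. As $A$ is finite over the regular ring $S$, the functor $(-)^*$ is a duality between $D^b(A^{\mathrm{op}})$ and $D^b(A)$. The former is generated by $A$, so the latter is generated by $A^*$. Thus the image contains $\cX$. It contains $\cY$ by \eqref{eq:triangle}, so it is all of $\cC(\MM_1)$.
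\end{proof}

\subsection{Proof of Theorem \ref{intro:uniform}.}
We recall lexicographic extensions \cite[Section 7.2]{OM}. Let $\chi$ be the chirotope of a uniform oriented matroid of rank $r$. Choose distinct elements $b_1,\dots,b_r$ and signs $s_1,\dots,s_r$. The extension by $p=[b_1^{s_1},\dots,b_r^{s_r}]$ is the uniform oriented matroid with
\[
\chi(p,a_2,\dots,a_r)=s_j\,\chi(b_j,a_2,\dots,a_r),
\]
where $j$ is the least index such that $b_j\notin\{a_2,\dots,a_r\}$.

\begin{lemma}\label{lem:replace}
Let $\cM$ be uniform of rank $d\ge1$ on $E$, and let $d<m\le n$. Let $\cM'$ be the extension of $\cM\setminus m$ by $m=[1^+,\dots,d^+]$. There is a uniform $\cK$ of rank $d+1$ on $E\sqcup\{x,y\}$ with $\cK/y\setminus x=\cM$ and $\cK/x\setminus y=\cM'$.
\end{lemma}

\begin{proof}
Let $\cN^*$ be a lexicographic extension of $\cM^*$ by $y=[m^+,\dots]$. Then $\cN^*/y\setminus m=\cM^*/m$. So its dual $\cN$ is uniform of rank $d+1$, with
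\[
\cN/y=\cM,\qquad\cN/m\setminus y=\cM\setminus m .
\]
Let $\cK$ be the extension of $\cN$ by $x=[m^+,1^-,\dots,d^-]$, with chirotope $\chi$. Clearly $\cK/y\setminus x=\cM$.

The function $\chi_0=\chi(m,-)$ on $E\setminus m$ is a chirotope of $\cM\setminus m$, and $\chi'=\chi(x,-)$ on $E$ is a chirotope of $\cK/x\setminus y$. They agree on tuples which avoid $m$. On the other tuples,
\[
\chi'(m,a_2,\dots,a_d)=-\chi(j,m,a_2,\dots,a_d)=\chi_0(j,a_2,\dots,a_d),
\]
where $j$ is the least element of $\{1,\dots,d\}\setminus\{a_2,\dots,a_d\}$. So $\chi'$ is a chirotope of $\cM'$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Up to $S$-linear graded equivalence, the category $\cC(\MM)$ is the same for all uniform $\MM$ of rank $d$ on $E$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:change}, the category depends only on $\cM$. For $d=0$ or $d=n$ there is only one uniform oriented matroid, so assume that $0<d<n$. By Theorem \ref{thm:swap} and Lemma \ref{lem:replace}, the category does not change when $\cM$ is replaced by $\cM'$.

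Make this replacement for $m=d+1,\dots,n$ in turn. After the step for $m$, the restriction to $\{1,\dots,m\}$ is obtained from the restriction to $\{1,\dots,m-1\}$ by the extension $[1^+,\dots,d^+]$. Later steps do not alter it. The restriction to $\{1,\dots,d\}$ is the unique oriented matroid of rank $d$ on this set. Hence the final oriented matroid does not depend on $\cM$.
\end{proof}

\subsection{The Fukaya Category.}
Let $\mathbb V$ be a simple polarized real hyperplane arrangement. Theorems 1.1 and 1.2 of \cite{LLLM} state that the bounded and feasible chambers generate $\mathcal W(M(\mathbb V),\xi)$, and that their $A_\infty$-algebra is quasi-isomorphic to the graded algebra $\tB(\mathbb V)$ with zero differential. These theorems hold over $\ZZ$, hence over $\kk$. They are used only in part (i) below.

\begin{corollary}\label{cor:fukaya}
Let $\MM$ be uniform of rank $d$ on $E$, and let $\mathbb V$ be a polarized arrangement of $n$ hyperplanes in general position in $\mathbb R^d$.
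\begin{enumerate}[(i)]
\item $\mathcal W(M(\mathbb V),\xi)^{\mathit{perf}}$ is split-generated by objects $\{L_\alpha\}_{\alpha\in\sP(\MM)}$ whose $A_\infty$-algebra is quasi-isomorphic to $\tB(\MM)$.
\item For every parameter space $U$, the category $D^b(B(\MM,U))$ has a full exceptional collection, up to grading shifts.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:uniform}, $\tB(\mathbb V)$ has a graded tilting complex $T=\bigoplus_{\alpha\in\sP(\MM)}T_\alpha$ with endomorphism algebra $\tB(\MM)$. The bigraded dg algebra $\RHom(T,T)$ has cohomology only in homological degree zero. Truncation therefore gives a quasi-isomorphism with $\tB(\MM)$ which preserves the internal grading. Adding the two gradings turns the $T_\alpha$ into split-generators of the perfect dg modules over $\tB(\mathbb V)$, with the same endomorphism algebra. This proves (i).

The program of $\mathbb V$ is Euclidean, so $B(\mathbb V,U)$ is quasi-hereditary by \cite{KM}. Its standard modules form a full exceptional collection, which Theorem \ref{intro:uniform} transports to $D^b(B(\MM,U))$. This proves (ii).
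\end{proof}

\begin{remark}
Part (ii) holds even when $B(\MM,U)$ is not quasi-hereditary. The objects $L_\alpha$ in part (i) are constructed algebraically, and we do not claim that they are represented by embedded Lagrangians. We also do not know whether either part extends to non-uniform, non-realizable oriented matroids. Theorems \ref{intro:koszul} and \ref{intro:change} carry no such restriction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCDK} H.-J. Bandelt, V. Chepoi, A. Dress and J. Koolen. Combinatorics of lopsided sets. \emph{European J. Combin.}, 27:669--689, 2006.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler. \emph{Oriented matroids}. Second edition, Cambridge University Press, 1999.

\bibitem{BLPPW} T. Braden, A. Licata, C. Phan, N. Proudfoot and B. Webster. Localization algebras and deformations of Koszul algebras. \emph{Selecta Math.}, 17:533--572, 2011.

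\bibitem{BLPW10} T. Braden, A. Licata, N. Proudfoot and B. Webster. Gale duality and Koszul duality. \emph{Adv. Math.}, 225:2002--2049, 2010.

\bibitem{BLPW12} T. Braden, A. Licata, N. Proudfoot and B. Webster. Hypertoric category $\mathcal O$. \emph{Adv. Math.}, 231:1487--1545, 2012.

\bibitem{BPP} N. Broomhead, D. Pauksztello and D. Ploog. Discrete derived categories I: homomorphisms, autoequivalences and t-structures. \emph{Math. Z.}, 285, 2017.

\bibitem{CPS} E. Cline, B. Parshall and L. Scott. Stratifying endomorphism algebras. \emph{Mem. Amer. Math. Soc.}, 124, 1996.

\bibitem{GL} W. Geigle and H. Lenzing. Perpendicular categories with applications to representations and sheaves. \emph{J. Algebra}, 144:273--343, 1991.

\bibitem{KY} M. Kalck and D. Yang. Relative singularity categories I: Auslander resolutions. \emph{Adv. Math.}, 301, 2016.

\bibitem{Ko} J. Koizumi. Magnitude homology of tope graphs. arXiv:2607.11863, 2026.

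\bibitem{KM} E. Kowalenko and C. Mautner. A category $\mathcal O$ for oriented matroids. \emph{J. Comb. Algebra}, 7, 2023.

\bibitem{Lad} S. Ladkani. Derived equivalences of triangular matrix rings arising from extensions of tilting modules. \emph{Algebr. Represent. Theory}, 14, 2011.

\bibitem{LLM} A. Lauda, A. Licata and A. Manion. From hypertoric geometry to bordered Floer homology via the $m=1$ amplituhedron. \emph{Selecta Math.}, 30, 2024.

\bibitem{Law} J. Lawrence. Lopsided sets and orthant-intersection by convex sets. \emph{Pacific J. Math.}, 104:155--173, 1983.

\bibitem{LLLM} S. Lee, Y. Li, S.-Y. Liu and C. Y. Mak. Fukaya categories of hyperplane arrangements. arXiv:2405.05856, 2024.

\bibitem{LP} Y. Lekili and A. Polishchuk. Homological mirror symmetry for higher-dimensional pairs of pants. \emph{Compos. Math.}, 156:1310--1347, 2020.

\bibitem{Liu} G. Liu. A counterexample to the extension space conjecture for realizable oriented matroids. \emph{J. Lond. Math. Soc.}, 101, 2020.

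\bibitem{Mi} Y. Miyashita. Tilting modules of finite projective dimension. \emph{Math. Z.}, 193:113--146, 1986.

\bibitem{Qu} D. Quillen. Homotopy properties of the poset of nontrivial $p$-subgroups of a group. \emph{Adv. Math.}, 28:101--128, 1978.

\bibitem{Ri} J. Rickard. Derived equivalences as derived functors. \emph{J. London Math. Soc.}, 43:37--48, 1991.

\bibitem{RS} J.-P. Roudneff and B. Sturmfels. Simplicial cells in arrangements and mutations of oriented matroids. \emph{Geom. Dedicata}, 27:153--170, 1988.

\bibitem{St} R. P. Stanley. \emph{Combinatorics and commutative algebra}. Second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
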